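\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{The inverse football pool constant is $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The least number of translates of $\{0,1\}^n$ that cover $(\Z/3\Z)^n$ is known to be $(\Lambda_3+o(1))(3/2)^n$ for a constant with $1.76<\Lambda_3\le2$. We prove that $\Lambda_3=2$. More generally, for $p\ge2$, every $r$-fold cover of $(\Z/(p+1)\Z)^n$ by cubes of side $p$ has density at least $p+r-1-o(1)$. This is sharp when $p=2$ and $r$ is a power of two. We also show that a family of density at most $p-\delta$ leaves a positive proportion of the torus uncovered, and we deduce lower bounds for the continuous torus.
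\end{abstract}

\section{Introduction}

For $q>p$, let $T(n,q,p)$ be the least number of translates of $\{0,\dots,p-1\}^n$ that cover $(\Z/q\Z)^n$. By volume, $T(n,q,p)\ge(q/p)^n$. Determining $T(n,3,2)$ is the \emph{inverse football pool problem}, which goes back to the 1950s; see \cite{Brink,OR}.

\subsection*{Previous results}

Barnes and Jaffe \cite{BJ} proved that for every $q\ge3$,
\[
T(n,q,2)=(\Lambda_q+o(1))(q/2)^n,\qquad\text{where } 1\le\Lambda_q\le2 \text{ and } \tfrac74\le\Lambda_3\le2 .
\]
Kuang and Wang \cite{KW}, answering a question of Leader, also proved that $\Lambda_3$ exists. They showed that
\begin{equation}\label{eq:upper}
T(n,3,2)\le 2(3/2)^n-1,
\end{equation}
and left the value of $\Lambda_3$ as an open problem.

The earlier lower bounds known to us all come from small cases and the slicing inequality $T(n+1,q,p)\ge\lceil \frac qp\,T(n,q,p)\rceil$ (see \cite{OR}). For $\Lambda_3$, the best starting point is Kolev's computation $T(9,3,2)=68$, quoted in \cite{BJ}. It gives $\Lambda_3\ge68(2/3)^9=1.768\ldots$, and the bound stays below $1.78$ even if all roundings are kept.

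The number $T(n,p+1,p)$ is the total domination number of the $n$th direct power of $K_{p+1}$, and is studied in \cite{AIMV,Brink,KW}. The value $T(p,p+1,p)=p+1$ (see \cite{AIMV}) and slicing show that it is at least $(p+1)/e$ times the volume bound for $n\ge p$.

\subsection*{New results}

Our main result determines $\Lambda_3$, and so solves the inverse football pool problem asymptotically.

\begin{theorem}\label{thm:main}
We have $\Lambda_3=2$. More precisely,
\[
T(n,3,2)=\left(2-O\!\left(\frac{\log^2n}{\sqrt n}\right)\right)\left(\frac32\right)^n .
\]
\end{theorem}

The upper bound is \eqref{eq:upper}. The lower bound is new, and is the case $p=2$, $r=1$ of the next theorem. Let $T_r(n,q,p)$ be the least number of translates, with repetition allowed, that cover every point at least $r$ times.

\begin{theorem}\label{thm:general}
Fix integers $p\ge2$ and $r\ge1$.
\begin{enumerate}
\item[(a)] $\displaystyle T_r(n,p+1,p)\ge\left(p+r-1-O_{p,r}\!\left(\frac{\log^2n}{\sqrt n}\right)\right)\left(\frac{p+1}p\right)^n$.
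\item[(b)] If $r$ is a power of two, then $T_r(n,3,2)=(r+1+o(1))(3/2)^n$.
\end{enumerate}
\end{theorem}

With fewer cubes, one cannot even cover almost all points.

\begin{theorem}\label{thm:robust}
For $p\ge2$ and $0<\delta\le1$ there is $c=c(p,\delta)>0$ with the following property. Any family of at most $(p-\delta)\big(\frac{p+1}{p}\big)^n$ cubes of side $p$ leaves uncovered a proportion at least $c-o(1)$ of $(\Z/(p+1)\Z)^n$. One may take $c(2,\delta)=\delta^2/9$.
\end{theorem}

Finally, let $M(n,\eps)$ be the least number of translates of $[0,\eps]^n$ that cover $(\R/\Z)^n$; see \cite{BGZ}.

\begin{theorem}\label{thm:torus}
For every real $\eps\in[2/3,1)$,
\[
\liminf_{n\to\infty}\ \eps^nM(n,\eps)\ge\left\lfloor\frac{\eps}{1-\eps}\right\rfloor .
\]
In particular, $T(n,q,p)\ge\big(\lfloor \frac p{q-p}\rfloor-o(1)\big)(q/p)^n$ whenever $2q/3\le p<q$.
\end{theorem}

We do not determine $\Lambda_q$ for odd $q\ge5$. (For even $q$, a tiling gives $\Lambda_q=1$.) Nor do we decide whether $T(n,q,p)=O((q/p)^n)$ for $p\ge3$, a question raised in \cite{BJ,KW}.

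\subsection*{Idea of the proof}

At a uniformly random point, the expected number of covering cubes equals the density of the cover. This remains true along a simple random walk. We steer the walk so that each step leaves one cube containing the current point. Compared with the simple walk, the step taken $j$ steps before the last lowers the expected final multiplicity by about $(1-1/p)^{j+1}$. These savings add up to $p-1$. The final multiplicity is still at least $r$, so the density is at least about $p+r-1$.

The danger is that steering out of one cube might favour other cubes. Lemma~\ref{lem:overlap} rules this out: apart from a tiny set of points, two cubes through a common point are never noticeably negatively correlated. The statement is reminiscent of Talagrand's positivity principle for spin glasses \cite{Tal}, and the steering is in the spirit of the method of conditional expectations. The proofs of the lower bounds are elementary and use no computation.

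\section{Cubes through a typical point}\label{sec:overlap}

From now on $p\ge2$, $q=p+1$ and $n\ge2$. Logarithms are natural. Let $X=[q]^n$, with uniform probability measure $\mu$ and Hamming distance $\dist$.

A \emph{word} is an element $s\in([q]\cup\{*\})^n$ for which $J(s)=\{i:s_i\ne *\}$ is nonempty. For a word $s$ and $x\in X$, put
\[
\alpha_s=\frac{|J(s)|}n,\qquad a(x,s)=|\{i:x_i=s_i\}|,\qquad Q_s=\{x\in X:a(x,s)=0\}.
\]
Thus $\mu(Q_s)=(p/q)^{|J(s)|}$. The cubes of side $p$ in $(\Z/q\Z)^n$ are exactly the sets $Q_s$ where $s$ has no stars. Stars are needed only for Theorem~\ref{thm:torus}.

Fix a nonempty finite family $S$ of words. Repeated words count as different members. The \emph{multiplicity function} and the \emph{density} of $S$ are
\[
m=\sum_{s\in S}\one_{Q_s},\qquad \lambda=\E_\mu m=\sum_{s\in S}\mu(Q_s).
\]
The \emph{overlap} of two words is
\[
R(s,t)=\frac1n\sum_{i\in J(s)\cap J(t)}\Big(\one[s_i=t_i]-\frac1p\Big).
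\]
Fix $0<\gamma\le1/(p-1)$, and define the exceptional set
\[
A=\bigcup_{s,t\in S:\ R(s,t)<-\gamma}Q_s\cap Q_t .
\]

\begin{lemma}\label{lem:overlap}
$\mu(A)\le2\lambda e^{-\gamma^2n/4}$.
\end{lemma}

\begin{proof}
Put $z=(p-1)\gamma\in(0,1]$.

\emph{Step 1: a noise operator on each $Q_s$.}
On a set $Y$ of size $b\ge2$, let $K$ be the symmetric stochastic matrix whose off-diagonal entries all equal $z/(b-1+z)$. Its eigenvalues are $1$ and $(b-1)(1-z)/(b-1+z)\ge0$. For $y,v\in Y$,
\begin{equation}\label{eq:onedim}
K(y,Y\setminus\{v\})=z^{\one[y=v]}\Big(1+\frac z{b-1}\Big)^{-1}.
\end{equation}
The set $Q_s$ is a product of sets of size $p$ or $q$. Let $K_s$ be the tensor product of the corresponding matrices. It is positive semidefinite and fixes the constant functions. Splitting $\one_B$ into its mean and an orthogonal part gives
\begin{equation}\label{eq:psd}
\sum_{y\in B}K_s(y,B)\ge\frac{|B|^2}{|Q_s|}\qquad\text{for all }B\subseteq Q_s .
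\end{equation}

\emph{Step 2: a majorant that does not depend on $s$.}
Define
\[
g_t(y)=z^{a(y,t)}(1+z/p)^{-|J(t)|},\qquad Z=\sum_{t\in S}g_t .
\]
Then $\E_\mu g_t=\big(\frac{p+z}q\cdot\frac p{p+z}\big)^{|J(t)|}=\mu(Q_t)$, so $\E_\mu Z=\lambda$.

Let $s,t\in S$ and $y\in Q_s$. Suppose that $s$ and $t$ agree in $c$ coordinates of $J(s)\cap J(t)$ and differ in the other $d$. We compute $K_s(y,Q_s\cap Q_t)$ one coordinate at a time. The $c$ agreeing coordinates, and those outside $J(t)$, contribute the factor $1$. To the $d$ differing coordinates we apply \eqref{eq:onedim} with $b=p$. To the remaining $|J(t)|-c-d$ coordinates of $J(t)$ we apply it with $b=q$. This gives
\[
K_s(y,Q_s\cap Q_t)=(1+z/p)^{c+d}(1+\gamma)^{-d}\,g_t(y).
\]
Since $v-v^2/2\le\log(1+v)\le v$ for $v\ge0$, the logarithm of the factor in front of $g_t(y)$ is at most
\[
(c+d)\gamma\Big(1-\frac1p\Big)-d\gamma+\frac{d\gamma^2}2=\gamma nR(s,t)+\frac{d\gamma^2}{2}.
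\]
As $d\le n$, we conclude that
\begin{equation}\label{eq:major}
K_s(y,Q_s\cap Q_t)\le e^{-\gamma^2n/2}g_t(y)\qquad\text{whenever }R(s,t)<-\gamma .
\end{equation}

\emph{Step 3: comparison.}
We may assume $\mu(A)>0$. Let $A'=\{y\in A:Z(y)\le2\lambda/\mu(A)\}$. By Markov's inequality, $\mu(A')\ge\mu(A)/2$. Partition $A'$ into possibly empty sets $A_s$, $s\in S$, with
\[
A_s\subseteq\bigcup_{t\in S:\ R(s,t)<-\gamma}Q_s\cap Q_t .
\]
For $y\in A_s$, \eqref{eq:major} gives
\[
K_s(y,A_s)\le e^{-\gamma^2n/2}Z(y)\le 2\lambda e^{-\gamma^2n/2}/\mu(A).
\]
Now use Cauchy--Schwarz, the identity $\sum_s|Q_s|=\lambda q^n$, and \eqref{eq:psd}:
\[
\frac{|A'|^2}{\lambda q^n}\le\sum_{s\in S}\frac{|A_s|^2}{|Q_s|}\le\sum_{s\in S}\sum_{y\in A_s}K_s(y,A_s)\le|A'|\,\frac{2\lambda e^{-\gamma^2n/2}}{\mu(A)} .
\]
Hence $\mu(A)^2\le2\mu(A)\mu(A')\le4\lambda^2e^{-\gamma^2n/2}$.
\end{proof}

\section{The steered walk}

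We keep the notation of Section~\ref{sec:overlap}. Let $P$ be the transition operator of the simple random walk on $X$. A step of this walk chooses $i\in[n]$ uniformly and replaces $x_i$ by one of the other $p$ symbols, chosen uniformly. The walk preserves $\mu$. Put
\[
h_j=P^jm,\qquad\text{so that}\qquad h_0=m\quad\text{and}\quad \E_\mu h_j=\lambda .
\]
We first describe the contribution of one word to $h_j$.

\begin{lemma}\label{lem:profile}
Let $t$ be a word. For each $j\ge0$ there is a function $w_{t,j}$ on $\{0,\dots,|J(t)|\}$ such that $P^j\one_{Q_t}(x)=w_{t,j}(a(x,t))$. For $0\le j<n$:
\begin{enumerate}
\item[(i)] $w_{t,j}$ is nonnegative and nonincreasing, and $w_{t,j}(a)=0$ for $a>j$;
\item[(ii)] $w_{t,j}(0)-w_{t,j}(1)\ge(1-\alpha_t/p-1/n)^j$;
\item[(iii)] $w_{t,j}\le2w_{t,j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=|J(t)|$. In one step of $P$, the quantity $a=a(x,t)$ rises by one with probability $U_a=(N-a)/(pn)$, falls by one with probability $D_a=a/n$, and is otherwise unchanged. So $w_j=w_{t,j}$ exists, is nonnegative, and vanishes for $a>j$.

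Put $\Delta_j(a)=w_j(a)-w_j(a+1)$ for $0\le a<N$, and $\Delta_j(-1)=\Delta_j(N)=0$. Then
\begin{equation}\label{eq:wrec}
w_{j+1}(a)=w_j(a)+D_a\Delta_j(a-1)-U_a\Delta_j(a).
\end{equation}
Therefore, for $0\le a<N$,
\[
\Delta_{j+1}(a)=D_a\Delta_j(a-1)+(1-U_a-D_{a+1})\Delta_j(a)+U_{a+1}\Delta_j(a+1).
\]
Suppose $j\le n-2$. If $\Delta_j(a)\ne0$, then $a\le j\le n-2$, and so
\[
n(1-U_a-D_{a+1})\ge\frac{n-a}2-1\ge0 .
\]
Since $\Delta_0\ge0$, induction gives $\Delta_j\ge0$ for all $j<n$. This proves (i).

Taking $a=0$ gives $\Delta_{j+1}(0)\ge(1-\alpha_t/p-1/n)\Delta_j(0)$. Together with $\Delta_0(0)=1$, this proves (ii). Finally, \eqref{eq:wrec} and (i) give $w_{j+1}(a)\ge(1-U_a)w_j(a)\ge w_j(a)/2$, which is (iii).
\end{proof}

For $x\in Q_s$, define the \emph{steered step} $P_s$ as follows. Choose $i\in[n]$ uniformly. If $i\in J(s)$, replace $x_i$ by $s_i$. Otherwise, change $x_i$ as in $P$. Since $s_i\ne x_i$, this step always changes exactly one coordinate, and
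\begin{equation}\label{eq:dom}
P_s(x,y)\le p\,P(x,y)\qquad\text{for all }y\in X .
\end{equation}
Define
\[
b_j=\min_{s\in S}\ \alpha_s\Big(1-\frac1p\Big)\Big(1-\frac{\alpha_s}p-\frac1n\Big)^j\ \ge0 .
\]
We use the convention $\dist(x,\emptyset)=\infty$.

\begin{lemma}\label{lem:step}
Let $s\in S$, $x\in Q_s$ and $0\le j<n$. If $\dist(x,A)>j$, then
\[
P_sh_j(x)\le(1+2\gamma)h_{j+1}(x)-b_j .
\]
\end{lemma}

\begin{proof}
Fix $t\in S$. Put $f_t=P^j\one_{Q_t}$ and $a=a(x,t)$. Let $\Delta=w_{t,j}(a)-w_{t,j}(a+1)$, with $\Delta=0$ if $a=|J(t)|$. By Lemma~\ref{lem:profile}, $0\le\Delta\le f_t(x)$.

Compare the effects of $P$ and $P_s$ on $a(\cdot,t)$, given the chosen coordinate $i$.
\begin{itemize}
\item If $i\notin J(s)$, the two steps are the same. If $i\notin J(t)$, neither changes $a$.
\item If $i\in J(s)\cap J(t)$ and $x_i=t_i$, both lower $a$ by one.
\item If $i\in J(s)\cap J(t)$ and $x_i\ne t_i$, then $P$ raises $a$ by one with probability $1/p$, while $P_s$ does so exactly when $s_i=t_i$. Otherwise $a$ is unchanged.
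\end{itemize}
Hence
\begin{equation}\label{eq:compare}
Pf_t(x)-P_sf_t(x)=\frac\Delta n\sum_{\substack{i\in J(s)\cap J(t)\\ x_i\ne t_i}}\Big(\one[s_i=t_i]-\frac1p\Big)\ \ge\ \Delta\cdot R(s,t).
\end{equation}
The inequality holds because $x_i=t_i$ forces $s_i\neq t_i$, so the terms of $R(s,t)$ omitted from the sum are negative.

For the member $t=s$ we have $a=0$ and $R(s,s)=\alpha_s(1-1/p)$. By Lemma~\ref{lem:profile}(ii), the right side of \eqref{eq:compare} is then at least $b_j$.

For every other member $t$, we claim that it is at least $-\gamma f_t(x)$. If $a>j$, then $\Delta=0$ and this is clear. Suppose $a\le j$. In each of the $a$ coordinates where $x_i=t_i$, replace $x_i$ by a symbol different from both $s_i$ and $t_i$. This is possible because $q\ge3$. The resulting point lies in $Q_s\cap Q_t$. It is within distance $j$ of $x$, so it is not in $A$. Thus $R(s,t)\ge-\gamma$, and the claim follows.

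Summing over $t\in S$ and using Lemma~\ref{lem:profile}(iii), we obtain
\[
h_{j+1}(x)-P_sh_j(x)\ge b_j-\gamma h_j(x)\ge b_j-2\gamma h_{j+1}(x).\qedhere
\]
\end{proof}

All our lower bounds follow from the next inequality.

\begin{proposition}\label{prop:master}
Let $r\ge1$ and $1\le k\le n$ be integers, and let $u=\mu(\{x:m(x)<r\})$. Then
\[
(1+2\gamma)^k\lambda\ \ge\ \Big(1-p^ku-2\lambda(qn)^ke^{-\gamma^2n/4}\Big)\Big(r+\sum_{j=0}^{k-1}b_j\Big).
\]
\end{proposition}

\begin{proof}
Put $\eta=p^ku+2\lambda(qn)^ke^{-\gamma^2n/4}$. We may assume $\eta<1$.

For each $x$ with $m(x)\ge1$, choose $s(x)\in S$ with $x\in Q_{s(x)}$. Define a Markov chain $x^{(0)},\dots,x^{(k)}$ as follows. The point $x^{(0)}$ is uniform. From a covered point $x$ the chain moves by $P_{s(x)}$, and from an uncovered point it moves by $P$.

By \eqref{eq:dom} and induction, the law of $x^{(\ell)}$ is pointwise at most $p^\ell\mu$. Let $G$ be the event that $\dist(x^{(0)},A)>k$. A Hamming ball of radius $k$ has at most $(1+pn)^k\le(qn)^k$ points, so $\Pr(G^c)\le(qn)^k\mu(A)$. By Lemma~\ref{lem:overlap},
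\begin{equation}\label{eq:good}
\Pr\big(G\text{ and }m(x^{(\ell)})\ge r\big)\ge1-\eta\qquad(0\le\ell\le k).
\end{equation}

Let $F_\ell=\E[\one_G\,h_{k-\ell}(x^{(\ell)})]$. Then $F_0\le\lambda$, and $F_k\ge(1-\eta)r$ by \eqref{eq:good}.

Fix $\ell<k$, put $j=k-\ell-1$, and condition on $x^{(0)},\dots,x^{(\ell)}$. These points determine whether $G$ holds, and on $G$ we have $\dist(x^{(\ell)},A)>j$. If $G$ holds and $x^{(\ell)}$ is covered, Lemma~\ref{lem:step} bounds the conditional mean of $h_j(x^{(\ell+1)})$ by $(1+2\gamma)h_{j+1}(x^{(\ell)})-b_j$. If $x^{(\ell)}$ is uncovered, that conditional mean equals $h_{j+1}(x^{(\ell)})$. Taking expectations and using \eqref{eq:good},
\[
F_{\ell+1}\le(1+2\gamma)F_\ell-(1-\eta)b_{k-\ell-1}.
\]
Iterating, and using $b_j\ge0$, we get
\[
(1-\eta)r\le F_k\le(1+2\gamma)^k\lambda-(1-\eta)\sum_{j=0}^{k-1}b_j .\qedhere
\]
\end{proof}

\section{Proofs of the theorems}

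\begin{proof}[Proof of Theorem~\ref{thm:general}(a) and Theorem~\ref{thm:main}]
Let $S$ be a family of words without stars whose cubes cover every point at least $r$ times. Then $\lambda=|S|(p/q)^n$ and $u=0$. We may assume that $\lambda\le p+r-1$ and that $n$ is large. Take
\[
k=\lceil p\log n\rceil,\qquad \gamma=2\sqrt{\frac{(k+1)\log(qn)}n}=O_p\Big(\frac{\log n}{\sqrt n}\Big).
\]
Then $(qn)^ke^{-\gamma^2n/4}=1/(qn)$ and $(1+2\gamma)^k=1+O_p(\log^2n/\sqrt n)$. Since every $\alpha_s$ equals $1$,
\[
\sum_{j=0}^{k-1}b_j=\frac{p-1}{1+p/n}\left(1-\Big(1-\frac1p-\frac1n\Big)^k\right)\ge\frac{p-1}{1+p/n}\Big(1-\frac1n\Big).
\]
Proposition~\ref{prop:master} now gives $\lambda\ge p+r-1-O_{p,r}(\log^2n/\sqrt n)$, which is Theorem~\ref{thm:general}(a). The case $p=2$, $r=1$, together with \eqref{eq:upper}, is Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
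Only the upper bound remains. Identify the three symbols with the nonzero vectors of $\F_2^2$, so that $X\subseteq\F_2^{2n}$. We use the following result of Barnes and Jaffe \cite[Section 4]{BJ}. For even $n\ge2$ there is a linear subspace $W\le\F_2^{2n}$ of dimension $n$ such that $|W\cap X|<2(3/2)^n$ and the cubes $Q_s$, $s\in W\cap X$, cover $X$.

Let $r=2^j$ and let $n\ge\max(j,2)$ be even. Choose a subspace $W'\supseteq W$ of dimension $n+j$ uniformly at random. For $x,s\in X$, we have $x\in Q_s$ if and only if $s\in Q_x$. The set $Q_x$ is a product of $n$ two-point sets, so it is an affine subspace of $\F_2^{2n}$ of dimension $n$. It meets $W$. Hence it meets $W'$ in an affine subspace of dimension at least $n+(n+j)-2n=j$. So the cubes $Q_s$, $s\in W'\cap X$, cover every point at least $r$ times.

Each vector outside $W$ lies in $W'$ with probability $(r-1)/(2^n-1)$. Therefore
\[
\E|W'\cap X|\le2(3/2)^n+\frac{(r-1)3^n}{2^n-1}=(r+1+o(1))(3/2)^n .
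\]
This proves the bound for even $n$. For odd $n$, take an $r$-fold cover in dimension $n+1$. One of the three slices $x_{n+1}=v$ meets at most two thirds of its cubes. So $T_r(n,3,2)\le\frac23T_r(n+1,3,2)$, which completes the proof.
\end{proof}

For the last two theorems we keep $k$ fixed. Consider a sequence of families with $n\to\infty$, $\lambda=O(1)$ and $\max_{s\in S}|\alpha_s-\alpha|\to0$, where $\alpha\in(0,1]$ is fixed. Let $u$ be the proportion of uncovered points. Here $b_j\to\alpha(1-1/p)(1-\alpha/p)^j$. So Proposition~\ref{prop:master}, with $r=1$ and $\gamma=n^{-1/3}$, gives
\begin{equation}\label{eq:fixedk}
\lambda\ge(1-p^ku)\Big(p-(p-1)(1-\alpha/p)^k\Big)-o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
We may assume that the family is nonempty. Choose $k\ge1$ such that $\tau=(p-1)(1-1/p)^k$ is less than $\delta$. By \eqref{eq:fixedk} with $\alpha=1$, we have $p-\delta\ge(1-p^ku)(p-\tau)-o(1)$. Hence
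\[
u\ge\frac{\delta-\tau}{p^{k+1}}-o(1).
\]
If $p=2$, then $\tau=2^{-k}$, and we can choose $k$ with $\delta/3\le\tau\le2\delta/3$. The main term is then $\tau(\delta-\tau)/2\ge\delta^2/9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Put $p=\lfloor\eps/(1-\eps)\rfloor\ge2$ and $q=p+1$, so that $1-\eps\le1/q$. Put $\alpha=p(1-\eps)/\eps\in(0,1]$. Take an optimal cover of $(\R/\Z)^n$, and let $\rho=\eps^nM(n,\eps)$. It suffices to consider those $n$ for which $\rho\le p$.

Choose $\xi\in(\R/\Z)^n$ uniformly, and identify the grid $\xi+(\frac1q\Z/\Z)^n$ with $X$. In each coordinate, a given cube omits an open arc of length $1-\eps$. This arc contains exactly one grid value with probability $q(1-\eps)$, and otherwise contains none. These events are independent across coordinates. So the cube meets the grid in the set $Q_s$ for a random $s\in([q]\cup\{*\})^n$, where for the moment we allow $J(s)=\emptyset$. For $0\le\ell\le n$,
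\[
\E\big[\mu(Q_s)\one[|J(s)|=\ell]\big]=\binom n\ell\big(p(1-\eps)\big)^\ell\big(1-q(1-\eps)\big)^{n-\ell}=\eps^n\binom n\ell\alpha^\ell(1-\alpha)^{n-\ell}.
\]

Let $S$ consist of those $s$, arising from the cubes of the cover, that satisfy $|\alpha_s-\alpha|\le n^{-1/3}$. For large $n$, these all have $J(s)\neq\emptyset$. Let $\lambda$ be the density of $S$, and let $\lambda'$ be the sum of $\mu(Q_s)$ over the remaining cubes. The last display gives $\E\lambda\le\rho$. With Hoeffding's inequality for the binomial distribution, it also gives $\E\lambda'\le2\rho e^{-2n^{1/3}}$. So we can fix $\xi$ with $\lambda+n\lambda'\le\rho+o(1)$.

The original cubes cover the grid, so $S$ leaves uncovered a proportion $u\le\lambda'=O(1/n)$. In particular, $S$ is nonempty for large $n$. By \eqref{eq:fixedk}, for every fixed $k$,
\[
\rho\ge p-(p-1)(1-\alpha/p)^k-o(1).
\]
Letting first $n$ and then $k$ tend to infinity gives $\liminf\rho\ge p$, as required.

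For the last assertion, let $q>p$ be arbitrary. Replacing each point of $(\Z/q\Z)^n$ by a cell of side $1/q$ shows that $T(n,q,p)\ge M(n,p/q)$. Now take $\eps=p/q$.
\end{proof}

\end{document}
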